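\documentclass{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\Lie{\mathrm{Lie}}
\def\Dist{\mathrm{Dist}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\kb{{\bar k}}
\def\lie{{\mathfrak l}}
\def\lh{{\mathfrak h}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}

\title{Algorithmic Construction of Maximal Split Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm which finds a maximal split
torus in the automorphism group of an arbitrary finite-dimensional algebra,
or in the stabilizer of an arbitrary tensor, over any finite field.
This extends to all algebras the construction of the root space decomposition
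of a Chevalley Lie algebra. The characteristic may be $2$ or $3$, the
automorphism group scheme need not be smooth, and no classification of
modular simple Lie algebras is used.
\end{abstract}

\section{Introduction}

The main difficulty in constructing a Chevalley basis over a finite field $k$
is to find the root space decomposition. This is the weight decomposition for
a maximal split torus of the automorphism group, and in that form the problem
makes sense for every algebra. Split tori correspond to gradings by
torsion-free abelian groups, and maximal split tori are conjugate. So a
maximal split torus gives a \emph{finest} such grading: every other one is
carried to a coarsening of it by an automorphism.

\begin{Problem}\label{prob1}
Given the structure constants of an algebra $A$ over $k$, not necessarily Lie
or associative, find a maximal split torus of $\Aut(A)$.
\end{Problem}

A \emph{tensor module of degree $c$} for a space $V$ is a direct sum of spaces
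$V^{\otimes a}\otimes (V^*)^{\otimes b}$ with $a+b\le c$.

\begin{Problem}\label{prob2}
Given subspaces of tensor modules for $V$, find a maximal split torus of their
common stabilizer in $\GL(V)$.
\end{Problem}

For Chevalley Lie algebras, polynomial-time algorithms are given by Ryba
\cite{Ryba}, by Cohen and Murray \cite{CM}, and by Magaard and Wilson
\cite{MW}, with exceptions in characteristics $2$ and $3$. Those
characteristics are studied in \cite{CR,Rooz}. For general algebras or ideals
in characteristic zero one finds tori from the Lie algebra of the stabilizer
\cite{HKMT,KV}. Related questions can be decided by elimination \cite{KMM},
but no polynomial bound results. The tensor isomorphism algorithm of
Brooksbank, Maglione and Wilson \cite{BMW} also works through derivations, and
requires them to form a Lie algebra of Chevalley type.

In characteristic $p$ the derivations need not come from automorphisms.
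For example, $(1+x)\,d/dx$ is a diagonalizable derivation of $k[x]/(x^p)$ which
is tangent to no torus; compare \cite{GV}. One can ask whether a derivation
extends to an automorphism over $k[t]/(t^N)$, as in \cite{FGM}. Similar
truncations are used in \cite{PSS} to test algebraic independence when the
inseparable degree is bounded. But the first obstruction can occur at an
exponentially large $N$. In characteristic $2$ this already happens for the
group scheme $t_{i+1}=t_i^2$ $(i<n)$, $t_n=1$, which is the stabilizer of a
tensor of degree $3$.

We show that both problems can nevertheless be solved in polynomial time.

\begin{Theorem}\label{thm1}
Let $A$ be an algebra of dimension $n$ over a finite field of order $q$.
There is a Monte Carlo algorithm which finds a maximal split torus of
$\Aut(A)$, with error probability at most $\varepsilon$, in time polynomial in
$n$, $\log q$ and $\log(1/\varepsilon)$.
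\end{Theorem}

A torus is returned as a basis of weight vectors together with a basis of its
cocharacter lattice. A tensor $v$ has the same stabilizer as the line spanned
by $(v,1)$, so Theorem~\ref{thm1} is a case of the following.

\begin{Theorem}\label{thm2}
Fix $c$. Let $S$ be the identity component of the reduced stabilizer in
$\GL(V)$ of given subspaces of tensor modules of degree $c$ over a finite
field. There is a Monte Carlo algorithm, polynomial in the length of the
input and in $\log(1/\varepsilon)$, which finds a maximal split torus of $S$.
It also finds the rank of $S$ and the Dynkin diagram of $S/R_u(S)$, up to
interchange of $B_l$ and $C_l$ in characteristic $2$.
\end{Theorem}

The exponent is large, and we have not tried to reduce it.
The algorithm encloses the tori of $S$ in a known group, and shrinks that group
until it maps onto the same reductive quotient as $S$. It organizes the
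shrinking by flags and tensor factors, as in Aschbacher's theorem \cite{Asch},
and treats unipotent groups by the method of Luks \cite{Luks}.
The main new ingredient is Lemma~\ref{gap}. It shows that, on an irreducible
factor and in the presence of a torus, integrability to \emph{polynomial} order
forces exact integrability.

\section{The main algorithm}\label{algorithm}

\paragraph{Conventions.}
Let $k$ have characteristic $p$, and let $n=\dim V$. Algebraic groups are
reduced unless they are called schemes. We use \cite{Borel} for their basic
properties, and \cite{Jantzen} for Frobenius kernels and the spaces
$\Dist_{\le r}$ of distributions of order at most $r$.
The \emph{envelope} of a set of matrices is the associative algebra with $1$
which it generates. Radicals, composition series and matrix units are found
in Las Vegas polynomial time by \cite{Ronyai}. We write $\|\lambda\|_P$ for
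the difference between the largest and smallest weights of a cocharacter
$\lambda$ on $P$.

Each object is stored over its own extension of $k$, of polynomial degree, and
stands for its whole Galois orbit. We never form the compositum of all these
fields. A subspace defined over an extension $F$ can be regarded as a
$k$-subspace of $[F:k]$ copies of the module. Its stabilizer is then the
common stabilizer of its Galois conjugates.

We may assume that $S$ is the identity component of the stabilizer of a single
vector $v$ in a tensor module $\cT$ of bounded degree, which we still call
$c$. To arrange this, adjoin the given subspaces to $V$ as new direct
summands, and let $v$ consist of the projections onto the summands and the
inclusion maps. Let $\Sigma$ be the subgroup generated by the tori of $S$ over
$\kb$. It is connected and defined over $k$.

A semisimple matrix group is \emph{explicit} over $F$ if we know, over $F$, a
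split maximal torus and an isomorphism $t\mapsto x_\alpha(t)$ onto each root
subgroup. The entries of $x_\alpha(t)$ are sparse polynomials. The image under
a representation known on these subgroups is again explicit: saturate the
cocharacter lattice, and replace $t^{p^e}$ by $t$ where possible. The Lie
algebra and distributions of bounded order are read off from the coefficients.

\paragraph{Frames.}
A \emph{frame} consists of the following data.
\begin{enumerate}
\item[(F1)] A flag of $\Sigma$-invariant $k$-subspaces, with a splitting
$V=\bigoplus V_i$. The unipotent radical of its stabilizer in $\GL(V)$ is
called $U$.
\item[(F2)] Fields $k_i\subseteq\End_k(V_i)$ centralized by the action of
$\Sigma$ on the quotients $V_i$. Their eigenspaces over $\kb$ are the
\emph{pieces}. The torus acting by scalars on each piece is called $Z_0$.
\item[(F3)] A Galois-stable factorization of the pieces as tensor products of
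spaces $P_s$ of dimension at least $2$, called \emph{slots}, such that $\Sigma$
normalizes each $\End(P_s)$. There are at most $n$ slots, so the field of
definition $k_s$ of $\End(P_s)$ has degree at most $n$.
\item[(F4)] For each slot, a list of $\Sigma$-invariant subspaces, called
\emph{constraints}, in direct sums of the $\End(P_s)^{\otimes i}$ with
$i\le c_0$. Here $c_0\ge2$ is an absolute constant. The identity component of
their stabilizer is the product of the scalars and an irreducible simple group
$K_s$, explicit over an extension $F_s$ of $k_s$.
\end{enumerate}
An empty list gives $K_s=\mathrm{SL}(P_s)$.

The algorithm also keeps a reductive $k$-group $M=ZK\le\prod\GL(V_i)$, where
$Z$ is a subtorus of $Z_0$. The slots are partitioned into \emph{classes}, and
$K$ has one simple factor $K_j$ for each class. This factor induces $K_s$,
modulo scalars, on each slot in its class, and is trivial on the other slots.
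It is explicit over $F_s$ for some $s$ in its class.

The splitting of the flag gives a grading $\cT=\bigoplus\cT_e$, preserved by
$M$, in which $u-1$ raises degrees for all $u\in U$. Call an $M$-submodule
\emph{admissible} if it is defined over $k$ and lies between $\cT_{>e}$ and
$\cT_{\ge e}$ for some $e$. We keep an admissible $W$ such that
\begin{equation}\label{inv}
\Sigma\le UM\qquad\mbox{and}\qquad Mv\subseteq Uv+W .
\end{equation}

\begin{enumerate}
\item Input: the vector $v\in\cT$.
\item Initialise the frame with one piece, one slot and no constraints.
\item Set $M:=Z_0\prod K_s$ and $W:=\cT$.
\item Repeat until $W=0$, and then output $U$ and $M$.
\begin{enumerate}
\item Choose an admissible $W'\subset W$ such that $\bar W=W/W'$ is irreducible
over $k$.
\item If $Mv\subseteq Uv+W'$, set $W:=W'$.
\item Otherwise, if $K$ is trivial on $\bar W$, replace $Z$ by the identity
component of its kernel on $\bar W$.
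\item Otherwise apply Proposition~\ref{layer}. If it merges classes, replace
$K$ by the smaller group. If it gives a new constraint, go to Step 5.
\end{enumerate}
\item Apply Proposition~\ref{slot} to the slot with the new constraint.
Use the result to refine the pieces, refine the slots, or reduce $K_s$.
Go to Step 3.
\end{enumerate}

The two propositions are as follows. They are proved in
Sections~\ref{analysis} and~\ref{single} respectively. We write $\Sigma_M$ for
the image of $\Sigma$ in $M$.

\begin{Proposition}\label{layer}
In Step 4(d) we can find, in Las Vegas polynomial time, either a constraint for
some slot $s$ which is not $K_s$-invariant, or a $k$-subgroup $K'<K$ of the
same form, with fewer classes, such that $\Sigma_M\le ZK'$.
\end{Proposition}

\begin{Proposition}\label{slot}
Let $P$ have dimension $d\ge2$ over a finite field $F$, and put $E=\End(P)$.
Let $G\le\GL(P)$ be the stabilizer scheme of given subspaces of direct sums of
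the $E^{\otimes i}$, $i\le c_0$. Let $G_0$ be its reduced identity component,
and let $\Gamma$ be generated by the tori of $G_0$. In Monte Carlo polynomial
time, over an extension of degree polynomial in $d$, we can find one of the
following.
\begin{enumerate}
\item[\rm(i)] A proper non-zero $\Gamma$-invariant subspace of $P$.
\item[\rm(ii)] A Galois-stable family of at least two commuting, non-scalar,
$\Gamma$-invariant full matrix subalgebras which generate $E$.
\item[\rm(iii)] An explicit irreducible simple group which, with the scalars,
generates $G_0$. Its coroots satisfy $\|\alpha^\vee\|_P\le3d$.
\end{enumerate}
\end{Proposition}

\paragraph{Comments on Step 5.}
Outcome (ii) refines (F3), and the new slots get empty lists. Outcome (iii)
reduces $\dim K_s$. Outcome (i) gives a proper non-zero invariant subspace $Y$
of a piece of some $V_i$, over an extension field. Form the $k$-algebra
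$\{x\in\End_{k_i}(V_i):xY\subseteq Y\}$. Since $\Sigma$ is defined over $k$,
its action on $V_i$ lies in the $\kb$-span of this algebra. A composition series
of $V_i$ for the algebra, with the endomorphism fields of its factors, refines
(F1) and (F2) and increases the number of pieces. We then make each piece of
dimension at least $2$ a single slot, with an empty list.

\section{Analysis of the algorithm}\label{analysis}

The first lemma is a simple case of the methods of \cite{Luks}. We include the
proof because $p$ may be large. A \emph{polycyclic sequence} for a $p$-group is
a generating sequence in which each $\langle g_{i+1},\dots,g_r\rangle$ has index
$p$ in $\langle g_i,\dots,g_r\rangle$.

\begin{Lemma}\label{pgroup}
Given a polycyclic sequence for a $p$-group of matrices in characteristic $p$,
we can find in polynomial time such a sequence for the stabilizer of a vector
or subspace. We can also find an element taking one vector or subspace to
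another, if there is one.
\end{Lemma}
\begin{proof}
Work down an invariant complete flag over $\mathbb F_p$. If the group fixes $y$
modulo one term, then $g\mapsto gy-y$, modulo the next term, is a homomorphism
$\phi$ to $\mathbb F_p$. Suppose $l$ is the last index with $\phi(g_l)\ne0$.
The elements $g_ig_l^{-\phi(g_i)/\phi(g_l)}$ $(i<l)$ and $g_i$ $(i>l)$ form a
sequence for the kernel, and a power of $g_l$ gives the next coordinate of $y$
any desired value. For a subspace, choose a basis with distinct leading
positions and leading coefficients $1$. Two such bases of one subspace differ by
a unique unitriangular matrix. So we apply the vector case to the product of our
group and a unitriangular group, acting on tuples of vectors.
\end{proof}

\paragraph{Step 4(a).}
The Frobenius permutes the pieces in cycles of length at most $n$. Decomposing
the rational cocharacter space of $Z$ into cyclotomic components, we see that
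$Z$ is generated by cocharacters each defined over a field of degree at most
$n$. These and the root subgroups generate $M$. Expand the coefficient matrices
of each in a basis of its field over $k$. The resulting matrices generate the
$k$-form of the envelope of $M$, so we can compute $W'$.

\paragraph{Step 4(b).}
Let $H$ be the stabilizer of $v+W$ in $UM$, and put $U_W=H\cap U$. By
(\ref{inv}), $H$ maps onto $M$. It acts on the affine space
$\mathcal A=(v+W)/W'$, and $U_W$ acts as a closed $M$-stable $k$-subgroup
$\Theta\le\bar W$ of translations. We have
$\dim\Theta=\dim U_W-\dim U_{W'}$. By B\'ezout's theorem $U_W$ has at most
$(cn)^{n^2}$ components. So for any larger finite field $F$ its dimension is
$\lfloor\log_{|F|}|U_W(F)|\rfloor$, which Lemma~\ref{pgroup} computes.

If $M$ is trivial on $\bar W$, then the tori of $H$ act trivially on
$\mathcal A$, so the condition of Step 4(b) holds. If $\dim\Theta>0$, then the
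tangent space of $\Theta$ is a non-zero $k$-submodule. Hence $\Theta=\bar W$,
and again the condition holds. In the remaining case $\Theta$ is finite, hence
fixed by $M$, hence zero. Then $M$ itself acts on $\mathcal A$, and the
condition says that it fixes the point $v$. In any event $\Sigma_M$ fixes this
point.

We compute this action as follows. The quotient $(H^\circ\cap U)/U_W^\circ$ is a
finite normal $p$-subgroup of the reductive group $H^\circ/U_W^\circ$, so it is
trivial. By Lang's theorem, for each $m\in M(F)$ there is therefore a
$u\in U(F)$ with $um\in H$, and Lemma~\ref{pgroup} finds it. A cocharacter moves
$v$ along a Laurent polynomial whose exponents are $0$ or weights of $\bar W$.
An exponent $e$ of $x_\alpha(t)v$ makes $e\alpha$ a difference of weights of
$k\oplus\bar W$. Thus $2e$ is an integer from a known short list, and $e$ is an
integer if $p$ is odd. We recover these polynomials by interpolation at powers
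of a random element of a large extension. After one Frobenius twist if $p=2$,
this makes $kv\oplus\bar W$ a known rational $M$-module.

\paragraph{Step 4(c).}
Here $K$ is perfect and acts by translations, so it is trivial on $\mathcal A$.
The torus $Z$ has a unique fixed point $v_0\ne v$. The $k$-vector $v-v_0$ has a
non-zero component in each absolutely irreducible summand of $\bar W$, and is
fixed by $\Sigma_M$. So $\Sigma_M$ is trivial on $\bar W$, and (\ref{inv})
persists.

\paragraph{Step 4(d).}
We need two lemmas. The first transfers information to a slot.

\begin{Lemma}\label{transfer}
Let $H\ne1$ be an explicit adjoint image of $K_j$, and let $s$ be a slot in its
class. Suppose $Y$ is a $\Sigma$-invariant subspace, not $H$-invariant, of a
subquotient of a tensor module of bounded degree for $\Lie H$. Then $Y$ yields
a constraint for $s$ which is not $K_s$-invariant.
\end{Lemma}
\begin{proof}
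Let $\bar K_s$ be the image of $K_s$ in $\PGL(P_s)$. Use the root subgroups and
the simple roots as coordinates on big cells. Up to constants, the induced
bijection $\bar K_s\to H$ raises each coordinate belonging to $\alpha$ to a
power $p^{e_\alpha}$. Both groups have integral Cartan matrices. Hence
$e_\alpha$ depends only on the length of $\alpha$, its values differ by at most
$1$, and they are equal if $p\ge5$. Twist $H$ and $Y$ by a power of Frobenius so
that $\min e_\alpha=0$. The bijection is now a morphism, and the image of
$\Dist_{\le3}(\bar K_s)$ contains $\Lie H$.

For any space $X$, the module $\Dist_{\le r}(\GL(X))$ is dual to the polynomials
of degree at most $r$ on $\End X$. So it embeds in
$\bigoplus_{i\le r}(\End X)^{\otimes i}$. Taking $X=\End P_s$, we realize
$\Lie H$, and hence the module containing $Y$, as a $K_s$-subquotient of a
module allowed in (F4). The preimage of $Y$ is the constraint.
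\end{proof}

If we learn that $\Sigma$ acts on a slot by scalars, then any non-invariant line
in $\End P_s$ is a constraint.

\begin{Lemma}\label{dist}
Let $H,H'\le\PGL(R)$ be irreducible simple groups. Suppose that
$|\langle\mu,\alpha^\vee\rangle|\le6$ for all weights $\mu$ of $H$ on $\End R$
and all coroots $\alpha^\vee$ of $H$. If $H'$ normalizes $\Dist_{\le5}(H)$, then
$H'\le H$.
\end{Lemma}
\begin{proof}
Let $D=\langle H,H'\rangle$, a connected irreducible group, and let $r$ be least
with $p^r>5$. Then $\Dist_{\le5}(H)$ generates the distribution algebra of the
$r$th Frobenius kernel $H_r$. So $D$ normalizes $H_r$, which therefore acts
trivially on $D/H$. The weights of a maximal torus $T$ of $H$ on
$\Lie D/\Lie H$ are thus divisible by $p^r\ge7$, and so are zero. Since $T$ acts
trivially on the tangent space at a fixed point, it acts trivially on $D/H$.
Hence the core of $H$ contains $T$, and $H$ is normal in $D$. As $D$ is
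semisimple and $H$ is irreducible, $D=H$.
\end{proof}

We now prove Proposition~\ref{layer}, in three stages.

\paragraph{A non-invariant subspace.}
Let $W_1$ be an absolutely irreducible summand of $\bar W$. If $M$ has a fixed
point $v_0\in\mathcal A$, put $B=W_1$, and let $w\ne0$ be the component of
$v-v_0$. Otherwise let $B$ be the quotient $\kb v\oplus W_1$, and put $w=v$.
By Galois conjugacy this extension is non-split. So $Z$ is trivial on it, since
a unique $Z$-fixed point would be $M$-fixed. In both cases $B$ is an
indecomposable $K$-module generated by $w$, the torus $Z$ acts by scalars, and
$\Sigma_M$ stabilizes $\langle w\rangle$.

By indecomposability the image $\tilde K$ of $K$ in $\PGL(B)$ is adjoint. It is
a direct product of at most $\log_2\dim B$ simple groups $\tilde K_j$. The
Galois group of the field of $W_1$ permutes these, so they are all defined over
one field of polynomial degree. We compute each $Q_j=\Lie\tilde K_j$ over its
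own splitting field and descend it to this common field. Let
$$L=\{X\in\textstyle\bigoplus Q_j: Xw\in\langle w\rangle\}.$$
This space is $\Sigma$-invariant, and contains the Lie algebra of the image of
$\Sigma$. If $L=0$, then $\Sigma$ acts by scalars on the slots belonging to the
$\tilde K_j$, and we have a constraint.

If $L\ne0$, then $L$ is not $K$-invariant. For otherwise $L$ stabilizes all
the lines $g\langle w\rangle$, which span $B$, so $L$ is diagonalizable. It then
contains no root vector, and so lies in the Lie algebra of a maximal torus.
Being an ideal, it is killed by every root. This is impossible in an adjoint
group.

\paragraph{Two isomorphic modules.}
Choose $a$ such that $L$ is not $K_a$-invariant. Let $L'=L\cap Q_a$, and let
$L''$ be the projection of $L$ to $Q_a$. If either is not $K_a$-invariant, apply
Lemma~\ref{transfer}. Otherwise $K_a$ is non-trivial on $L''/L'$, and we choose
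a non-trivial composition factor $R$.

Now $L''/L'$ is a $\Sigma$-quotient of the projection of $L$ to
$\bigoplus_{j\ne a}Q_j$. Filter this sum by its partial sums. If the induced
filtration of $R$ has a proper non-zero term, apply Lemma~\ref{transfer}.
Otherwise $R$ is a $\Sigma$-subquotient of a single $Q_b$. Repeating with a
composition series of $Q_b$, we may suppose that $R$ is a $\Sigma$-subquotient
of one composition factor $R'$. Either this gives a proper non-zero
$\Sigma$-invariant subspace of $R'$, to which Lemma~\ref{transfer} applies, or
it gives a $\Sigma$-isomorphism $R\cong R'$.

In the last case we have two homomorphisms $\rho_a,\rho_b:M\to\PGL(R)$ which
agree on $\Sigma_M$. The weights of $R$ are zero or roots of $\tilde K_a$, and
likewise for $b$, so both images satisfy the bound in Lemma~\ref{dist}.
The image of $\Sigma$ normalizes $\Dist_{\le5}$ of each. If the two images
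differ, then one does not normalize $\Dist_{\le5}$ of the other, and
Lemma~\ref{transfer} gives a constraint. So suppose they are equal.

\paragraph{Merging classes.}
We impose the Galois conjugates of the equation $\rho_a=\rho_b$ one at a time.
This involves only the Galois orbits of $K_a$ and $K_b$, so one field of
polynomial degree suffices. At each stage we have two maps $\rho,\rho'$ from the
current $K$ onto an adjoint simple group $H$.

Suppose they factor through different simple factors. We conjugate the data of
the second factor so that the two maximal tori have the same image. A Borel
subgroup of $H$ is the stabilizer of the socle series of its unipotent radical
on $R$. (A larger stabilizer would contain a group of type $A_1$ acting
unipotently.) Write $B^\pm$ and $B'^\pm$ for the images of the two pairs of
opposite Borel subgroups. Conjugate the second pair by a random product of its
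positive root elements. Over a large extension this makes $B'^-$ opposite to
$B^+$ with probability at least $1/2$. Indeed, failure is the vanishing of a
non-zero determinant, whose degree has polynomial bit length by the bounds
below. Lemma~\ref{pgroup} then finds a unipotent element of $B'^-$ moving $B'^+$
to $B^+$, and next a unipotent element of $B^+$ moving $B'^-$ to $B^-$.

The root subgroups now correspond. The identity component of the equalizer of
$\rho$ and $\rho'$ has one simple factor in place of the two. Its root subgroups
are
\begin{equation}\label{merge}
t\mapsto x_\alpha(t^{p^i})\,x_\beta(\gamma t^{p^{i'}}),\qquad\min(i,i')=0,
\end{equation}
where $\gamma,i,i'$ are found by comparing the two images. Its torus is found by
integer linear algebra.

Suppose instead that $\rho$ and $\rho'$ factor through the same simple factor.
If they are equal there is nothing to do. Otherwise $\rho'=\phi\rho$ for a
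bijection $\phi\ne1$ of $H$, whose fixed points contain the image of $\Sigma$.
The Lie algebra $Y\subseteq\Lie H\oplus\Lie H$ of the image of $(\rho,\rho')$ is
$\Sigma$-invariant. If it is not invariant under the diagonal action of $H$,
apply Lemma~\ref{transfer}. If it is invariant, then $\phi$ is not an algebraic
automorphism, for in that case $Y$ would be the graph of $d\phi$. By the
description in Lemma~\ref{transfer}, one of $\phi^{\pm1}$ is then a surjective
endomorphism which is not an automorphism. Such an endomorphism of a simple
group has finitely many fixed points \cite[10.13]{Steinberg}. So $\Sigma$ acts
by scalars on the slots of this class, and we again have a constraint.

If no constraint arises, we end with the identity component $K'$ of the
intersection of all the equalizers. It is defined over $k$, and
$\Sigma_M\le ZK'$. The torus and root subgroups of each factor of $K'$ lie over
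those of an old factor, explicit over some $F_s$. The new factor is defined
over $k_s$, since its class contains $s$. Hence it is explicit over the same
field $F_s$. This proves Proposition~\ref{layer}.

\paragraph{Sizes and termination.}
On a slot of its class, $x_\alpha(t)\in K_j$ acts as a root element of $K_s$
with parameter $\gamma t^{p^e}$. Let $h_j$ be the largest such $e$, so that
$h_j=0$ after Step 3. The weights of $\cT$ pair with the coroots of $K_j$ to
give integers of size $O(np^{h_j})$. The roots of $H$ above are obtained from
these weights by taking differences a bounded number of times, with at most one
twist. So $\rho(x_\alpha(t))$ has parameter $\gamma t^{p^f}$ with
$f\le h_j+O(\log n)$. This bound persists during merging, because (\ref{merge})
shifts $f$ and the exponents $e$ equally. Merging two classes therefore gives
$h\le h_a+h_b+O(\log n)$, and always $h_j=O(n\log n)$. Thus all exponents have
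polynomial bit length. So does a basis for the lattice of $Z$, which is cut out
of that of $Z_0$ by weights of $\cT$. The degree of $F_s$ over $k_s$ is bounded
afresh each time by Proposition~\ref{slot}, so field degrees do not accumulate.

Step 4 repeats at most $\dim\cT+2n$ times in succession. Step 5 increases, in
lexicographic order, the triple formed by the number of pieces, the number of
slots and $-\sum\dim K_s$. So it occurs $O(n^4)$ times.

At the end the stabilizer $H$ of $v$ in $UM$ maps onto $M$, and
$\Sigma\le H^\circ\le S$. Hence $\Sigma/R_u(\Sigma)$ maps bijectively onto both
$M$ and $S/R_u(S)$. These groups have the same rank and the same $k$-rank. They
have the same Dynkin diagram, except that $B_l$ and $C_l$ may be interchanged
when $p=2$. Granted Proposition~\ref{slot}, this proves the last sentence of
Theorem~\ref{thm2}.

\section{A single slot}\label{single}

We prove Proposition~\ref{slot}. Put $N=100c_0d^3$, and let $\cC$ be the group
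of \emph{curves}
$$\cC=\{g\in G(\kb[t]/(t^N)):g(0)=1\}.$$
It is a unipotent algebraic group. It is connected, because the substitutions
$t\mapsto st$ contract it to the identity. Lemma~\ref{pgroup} computes its
points over a finite field, and so its dimension.

For a representation $\rho$ of $G$ and $0<j<N$, let $\Lambda_j(\rho)$ be the set
of $X$ such that $\rho(g)\equiv1+t^jX\pmod{t^{j+1}}$ for some $g\in\cC$.

\begin{Lemma}\label{exact}
The set $\Lambda_j(\rho)$ is a $G_0$-invariant linear space. If $\lambda$ is a
cocharacter of $G_0$, and $X\in\Lambda_j(\rho)$ has $\lambda$-weight $w$ with
$N|w|>2c_0j\|\lambda\|_P$, then $X\in\Lie\,\rho(G_0)$.
\end{Lemma}
\begin{proof}
Let $\cC'$ be the connected group of curves with $\rho(g)\equiv1\pmod{t^j}$.
Taking the coefficient of $t^j$ is a homomorphism from $\cC'$ onto
$\Lambda_j(\rho)$. The image is stable under conjugation by $G_0$, and under
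scalars by the substitutions $t\mapsto st$.

Let the multiplicative group act on $\cC'$ by
$g(t)\mapsto\lambda(s)^jg(s^{-w}t)\lambda(s)^{-j}$. The induced action on
$\Lambda_j(\rho)$ fixes $X$. A surjection of connected groups maps the
centralizer of a torus onto the centralizer of its image \cite[11.14]{Borel}.
So $X$ comes from a fixed curve $g=\sum_{i<N}g_it^i$, in which $g_i$ has weight
$iw/j$.

Regard $g$ as a unipotent polynomial matrix. In its action on $E^{\otimes r}$,
$r\le c_0$, the coefficient of $t^i$ again has weight $iw/j$. So this action has
degree at most $2c_0j\|\lambda\|_P/|w|<N$. As $g$ stabilizes the given subspaces
modulo $t^N$, it stabilizes them exactly. Thus $g$ is a morphism from the affine
line to $G_0$, and the leading coefficient $X$ of $\rho(g)-1$ is tangent to
$\rho(G_0)$.
\end{proof}

The kernel of $\cC'\to\Lambda_j(\rho)$ is connected, so the map is onto on
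rational points by Lang's theorem. Hence Lemma~\ref{pgroup} computes these
spaces.

\paragraph{Invariant subspaces.}
To \emph{impose} a $G_0$-invariant subspace is to add it to the list defining
$G$. This does not change $G_0$. If it reduces $\cC$, we start again from this
paragraph, which can happen at most $Nd^2$ times.

Let $\lie=\Lambda_1(P)\subseteq E$. It contains $\Lie G_0$. If it consists of
scalars then so does $G_0$, and any line gives (i). Otherwise impose $\lie$.
The curves now normalize $\lie$, so it is a Lie algebra. Let $I\ne0$ be an
isotypic component, over $F$, of the socle of $\lie/F1$ as an $\lie$-module.
Let $\hat I\subseteq\lie$ be its preimage. As $G_0$ is connected, $I$ is
$G_0$-invariant, and we impose $\hat I$.

Next put $\lh=\Lambda_2(I)$. Impose it, as the space of endomorphisms of $E$
which preserve $F1$ and $\hat I$ and induce elements of $\lh$. Then the curves
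normalize $\lh$, so it too is a Lie algebra. The substitution $t\mapsto t^2$
shows that $\lh$ contains the action of $\lie$ on $I$.

The envelope of $\hat I$ is $G_0$-invariant and non-scalar. Suppose it is not
$E$. If it has a radical or a non-scalar centre we obtain (i). Otherwise it and
its commutant give (ii). So assume that $\hat I$ generates $E$. We claim that
either we obtain (ii), or $\lh$ is absolutely irreducible on $I$.

If $I$ is non-abelian, then over $\kb$ it is a sum of Galois conjugate perfect
minimal ideals. Each is $G_0$-invariant. Their preimages commute modulo scalars,
and hence commute, by perfectness. If there are several, their envelopes give
(ii). If there is one, $\lh$ is absolutely irreducible.

If $I$ is abelian, the commutator is a non-degenerate alternating form
$\langle\ ,\ \rangle$ on $I$. Taking the trace of a relation $[x,y]=1$ shows
that $p\le d$. For $y\in\hat I$ the element $y^p$ commutes with $\hat I$, so is
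scalar.

Suppose that $p$ is odd. Then $y\mapsto y^p$ is semilinear on $\hat I$, and its
kernel $Y$ is a complement to the scalars. Choose $y\in Y$ and a curve $g$ whose
tangent $x\in\hat I$ has $[x,y]=1$. Then $gyg^{-1}=y'+f\cdot1$, where $y'$ has
coefficients in $Y$ and $f=t+\cdots$. Taking $p$th powers gives
$f^p\equiv0\pmod{t^N}$, which is false. So $p=2$.

Now take any $x\in\hat I$ and a curve $g$ with tangent $x$. It acts on $I$ as
$1+t^2X+\cdots$ with $X\in\lh$. For $y\in\hat I$, the coefficient of $t^2$ in
the equation $(gyg^{-1})^2=y^2$ gives
$$\langle Xy,y\rangle=\langle x,y\rangle^2 .$$
Since $x$ is arbitrary, $I\otimes\kb$ has no non-zero totally isotropic
$\lh$-submodule. As $\lh$ preserves the form, $I\otimes\kb$ is an orthogonal sum
of irreducible submodules. No two are isomorphic, for the graph of a suitably
scaled isomorphism would be totally isotropic. So the summands are
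$G_0$-invariant and are permuted by the Galois group. If there are several,
their envelopes give (ii). This proves the claim.

\begin{Lemma}\label{gap}
Suppose that $\hat I$ generates $E$, that $\lh$ is absolutely irreducible on
$I$, and that $G_0$ contains a non-scalar torus. Then $\hat I\subseteq\Lie G_0$.
\end{Lemma}
\begin{proof}
Let $\lambda$ be a non-scalar cocharacter of $G_0$, and let $\mu$ be the largest
absolute value of a weight on $I$. Replacing $\lambda$ by its inverse if
necessary, we assume that $\mu$ is a weight. As $\hat I$ generates $E$, the
weights of $P$ are connected by steps of size at most $\mu$. Hence
$0<\|\lambda\|_P\le d\mu$.

There are fewer than $d^2$ weights on $I$. So, with $\delta=\mu/(2d^2)$, some
interval $(\tau,\tau+\delta)\subseteq[\mu/2,\mu]$ contains none of them. Let
$I^+\ne0$ be the sum of the weight spaces above $\tau$. Call a weight vector of
$\lh$ \emph{large} if its weight has absolute value at least $\delta$, and
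\emph{small} otherwise. Small elements preserve $I^+$.

Let $J$ be the image of $\hat I\cap\Lie G_0$ in $I$, which is $G_0$-invariant.
Since $N\delta>4c_0d\mu$, Lemma~\ref{exact} applies twice. With $j=1$ it gives
$I^+\subseteq J$. With $j=2$ it shows that large elements lie in the Lie algebra
of the image of $G_0$ in $\GL(I)$, and so preserve $J$.

Put $I_0=I^+$, and let $I_r$ be the span of $I_{r-1}$ and its images under large
elements. Then $I_r\subseteq J$. We show by induction that small elements
preserve $I_r$. If $X$ is small, $X'$ is large and $y\in I_{r-1}$, then
$$XX'y=X'Xy+[X,X']y .$$
The first term lies in $I_r$ by induction. The second lies in $I_r$ if $[X,X']$
is large, and in $I_{r-1}$ if it is small. So $\bigcup I_r$ is a non-zero
$\lh$-submodule contained in $J$, and $J=I$.
\end{proof}

\paragraph{Finding the torus.}
Suppose that $G_0$ has a non-scalar torus. By Lemma~\ref{gap}, $\Lie G_0$ is
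irreducible. Thus $G_0$ is reductive, and adjoint modulo scalars. Let $T$ be a
maximal torus and $\Phi$ the root system. The weights of $P$ are connected by
roots. Hence $\|\alpha^\vee\|_P\le3d$, and $\|\omega\|_P\le6d$ for each
fundamental coweight $\omega$, which we lift to $T$. By Lemma~\ref{exact},
$$\lie=\lie^T\oplus\bigoplus_{\alpha\in\Phi}(\Lie G_0)_\alpha .$$
Call $X\in\lie^T$ \emph{regular} if it has a non-zero eigenvalue on each root
line. Such elements exist in $\Lie T$, by adjointness. For regular $X$, let
$G_X$ be the centralizer scheme of $X$ in $G$. Its reduced identity component
is $T$. We show how to recover $T$ from $X$.

Let $g=\sum g_it^i$ be a curve in $G_X$. We claim that $g_j$ commutes with $T$
for $j\le6d$. If not, take the least such $j$, and an $\omega$ not commuting
with $g_j$. The curve $\omega(s)g\omega(s)^{-1}g^{-1}$ has leading term
$t^j(\omega(s)g_j\omega(s)^{-1}-g_j)$. So the space $\Lambda_j(P)$ for $G_X$
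contains a vector of non-zero $\omega$-weight. As $N>72c_0d^2$,
Lemma~\ref{exact} puts this vector in $\Lie T$, a contradiction.

Therefore $g$, modulo $t^{6d+1}$, lies in the group scheme $D$ which centralizes
$T$ and normalizes each root line. Since $\Lie G_0$ is irreducible, $D$ acts
faithfully on the sum of the root lines and the highest weight line. So $D$ is
diagonalizable.

Work over a field splitting $T$, and let $\mathcal D$ be the envelope of the
coefficients $g_j$, $j\le6d$, of all rational curves in $G_X$. It suffices to
take generators of this group of curves. By the above, $\mathcal D$ is
diagonalizable. The curves $\omega(1+t)$ separate the weights of $P$ modulo
$t^{6d+1}$, so $T\subseteq\mathcal D^\times$. Hence $T$ is the reduced identity
component of $\mathcal D^\times\cap G$. This is found by integer linear algebra:
put the given subspaces into reduced echelon form in a weight basis for
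$\mathcal D^\times$, and equate the weights occurring in each row.

It remains to find a regular $X$ whose torus has a small splitting field.
The group $G_0$ has at most $\log_2d$ simple factors, so its diagram splits
over an extension of degree at most $6d$. Let $F_1$ be such an extension,
enlarged so that $|F_1|\ge4d^2$. Let $h$ be the product of the Coxeter numbers
of the factors. Then $h\le d^2$, since $P$ is a tensor product of modules for
the factors. A Coxeter element has centralizer of order $h$ in the Weyl group.
So the number of maximal $F_1$-tori of Coxeter type is
\cite[\S3.3]{Carter}
$$\frac{|G_0(F_1)|}{h\,|T(F_1)|}\ \ge\ \frac{|F_1|^{|\Phi|}}{2d^2},$$
and each splits over an extension of $F_1$ of degree at most $d^2$. For each of
them at least half of $\lie^T(F_1)$ is regular, and a regular element determines
its torus. So a random $X\in\lie(F_1)$ succeeds with probability at least
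$1/(4d^2)$.

We try all the possible degrees, with polynomially many random $X$ for each. We
discard a trial if $\mathcal D$ is not diagonalizable. Every remaining trial
gives a torus of $G_0$, and we keep one of largest dimension. If no non-scalar
torus is found, then with high probability there is none. In that case $\Gamma$
is scalar, and any line gives (i).

Otherwise we have, with high probability, a maximal torus $T$. The roots are its
non-zero weights on $\lie$. The stabilizer of the given subspaces in
$1+\bigoplus_{i\ge1}E_{i\alpha}$ is contracted by a cocharacter of $T$, so is
connected, and is therefore the root subgroup for $\alpha$. Lemma~\ref{pgroup}
finds a non-trivial element $1+\sum u_i$ of it, with $u_i\in E_{i\alpha}$, and
we put $x_\alpha(t)=1+\sum t^iu_i$. If there are several simple factors, their
envelopes give (ii). Otherwise we have (iii). This proves
Proposition~\ref{slot}.

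\section{Split tori}\label{split}

The tori found so far are defined over extension fields. We now obtain a
maximal split torus over $k$ itself, however small $k$ is.

\begin{Lemma}\label{lift}
Let $U$ and $M$ be the output of the main algorithm, and let $T\le M$ be a split
torus. We can find in polynomial time a $u\in U(k)$ with $u^{-1}Tu\le S$.
\end{Lemma}
\begin{proof}
In a connected solvable $k$-group, the maximal tori defined over $k$ are
conjugate by rational unipotent elements \cite[19.2]{Borel}. The stabilizer of
$v$ in $UT$ maps onto $T$, so $u$ exists.

Refine the filtration of $\cT$ to a $T$-stable complete flag. Suppose that $T$
fixes $v$ modulo a term $W$, and let $W'$ be the next term. Both $T$ and
$u^{-1}Tu$ are maximal tori of the stabilizer of $v+W$ in $UT$, so we may choose
$u$ in that stabilizer. If $W/W'$ has weight zero, then $T$ fixes $v$ modulo
$W'$. Otherwise $uv\equiv v^T\pmod{W'}$, where $v^T$ is the zero weight component
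of $v$. Lemma~\ref{pgroup} finds some $u'\in U(k)$ satisfying this congruence.
Replace $v$ by $u'v$ and continue.
\end{proof}

If $K=1$, we apply the lemma to the split part of $Z$, and we are done.
Otherwise it is enough to find a split torus $T_1\le S$ whose image in $M$ is
not central. For then we add the weight spaces of $T_1$ to the input. This
replaces $S$ by the centralizer of $T_1$, which has the same $k$-rank and a
smaller reductive quotient. After at most $n^2$ such rounds we have $K=1$.

Let $r$ be the split rank of $Z$. Reductive groups over finite fields are
quasi-split. So $M$ has $k$-rank greater than $r$, and it suffices to find any
split torus of $S$ of dimension greater than $r$. We pass to smaller and smaller
subgroups $S'\le S$, with output $M'=Z'K'$, keeping the $k$-rank greater than
$r$ and the split rank of $Z'$ at least $r$. If the split rank of $Z'$ exceeds
$r$, then Lemma~\ref{lift} gives $T_1$.

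Otherwise $K'\ne1$. Let $H$ be a simple factor of $K'$, let $F$ be its field of
definition, and choose $X\in(\Lie H)(F)$ at random. Let $Y$ be the line spanned
by the nilpotent part of $X$ if this is non-zero, and by $X$ otherwise. Discard
$X$ if it is centralized by $H$. Impose the flag of the current frame, together
with the preimage of $Y$ in the algebra of endomorphisms preserving that flag.
Here we take the action of $H$ on the graded space of the original $V$, without
the summands adjoined in Section~\ref{algorithm}, so that input sizes do not
compound.

Up to bijective homomorphisms, the new reductive quotient is that of the
stabilizer in $M'$ of $Y$ and its Galois conjugates. It has smaller dimension,
and $Z'$ remains central. Run the main algorithm, obtaining $M''=Z''K''$.
Accept if $K''\ne1$ or if $Z''$ has split rank greater than $r$. This is exactly
the condition that the $k$-rank is still greater than $r$.

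\begin{Lemma}
The probability of acceptance is at least $1/(2|\Phi|)$, where $\Phi$ is the
root system of $H$.
\end{Lemma}
\begin{proof}
The Lie algebra of a simple group has finitely many nilpotent orbits in every
characteristic \cite{HS}. So if $Y$ is nilpotent, its connected stabilizer in
$H$ acts on it by a non-trivial character defined over $F$. The stabilizer then
contains a non-trivial $F$-split torus, and we accept. Now suppose that $X$ is
semisimple and non-central, and lies in the Lie algebra of a proper
$F$-parabolic subgroup $P$. Its centralizer contains a maximal $F$-torus of $P$.
This has a non-trivial split part, so again we accept.

Let $f(X)$ count the $F$-parabolic subgroups, of the type stabilizing the
highest root line, whose Lie algebras contain $X$. Their variety has at most
$|\Phi|$ Schubert cells, and $\mathbb E f\ge1$ because of the open cell. Fix one
of them, $P$, and a Borel $F$-subgroup of $P$. For $P'$ in a cell of dimension
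$e$, the space $\Lie P\cap\Lie P'=\Lie(P\cap P')$ has codimension at least $e$ in
$\Lie P$. Such a cell has at most $|F|^e$ rational points. Hence
$\mathbb E f^2\le|\Phi|\,\mathbb E f$, and by Cauchy--Schwarz $f>0$ with
probability at least $1/|\Phi|$. Finally, $X$ is central with probability at
most $2^{-|\Phi|}\le1/(2|\Phi|)$.
\end{proof}

Thus the main algorithm is called an expected polynomial number of times. We cut
off the computation at a polynomial bound, and make the error probability of
each use of Proposition~\ref{slot} correspondingly small. This completes the
proofs of Theorems~\ref{thm1} and~\ref{thm2}. We can check directly that the
returned torus stabilizes the input, so only its maximality is subject to error.

\section{The unipotent radical}

We have not computed $\dim S$ in general. The only point at which an invariant
of $\Sigma$ may fail to be an invariant of $S$ is in Section~\ref{single}, when
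$\hat I$ generates $E$ but no non-scalar torus is found. In any run where this
does not happen, the argument applies with $S$ in place of $\Sigma$. Then $S$ is
the identity component of the stabilizer of $v$ in $UM$, and we obtain its
dimension, and hence that of the orbit of $v$. We do not know whether that case
can occur with $G_0$ larger than the scalars. A negative answer would give a
polynomial-time algorithm for orbit dimensions in every characteristic.

\end{document}
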